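\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,times,hyperref}

\newcommand{\1}{\mathbf{1}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{PR}[theorem]{Proposition}
\newtheorem{CN}[theorem]{Conjecture}
\newtheorem{PB}[theorem]{Problem}
\newtheorem{DE}[theorem]{Definition}
\newcounter{claimnb}[theorem]
\newtheorem{claim}[claimnb]{Claim}
\newenvironment{cproof}
{\begin{proof}[Proof of Claim.]\renewcommand{\qedsymbol}{$\Diamond$}}
{\end{proof}}

\title{Non-separating spanning trees and transshipments in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D=(V,A)$ be a digraph. A set of arcs is \emph{non-separating} if $D$ stays strongly connected when these arcs are deleted.

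Our first main result is that every $3$-arc-connected digraph has a non-separating spanning tree. This settles, with the optimal constant, the form of a conjecture of Bang-Jensen and Yeo in which one of two disjoint spanning subdigraphs must be strongly connected and the other weakly connected. More generally, every $(\ell+2)$-arc-connected digraph has $\ell$ disjoint spanning trees whose union is non-separating. For no $\ell\geq 1$ can $\ell+2$ be lowered.

Our second main result is the tool behind the first. It gives a condition under which a down-closed family of arc sets contains the union of the supports of $\ell$ arc-disjoint transshipments with prescribed boundaries. Following Abdi, Cornu\'ejols and Zambelli, we phrase the problem in terms of boundary vectors. The proof is by a degree argument.\\

\noindent{\bf Keywords:} non-separating spanning tree, strong arc decomposition, arc connectivity, tree packing, transshipment, topological Hall theorem
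\end{abstract}

\section{Introduction}\label{sec:intro}

Splitting a highly connected graph into connected spanning subgraphs is a classical topic. A $2\ell$-edge-connected graph has $\ell$ disjoint spanning trees~\cite{NW61,Tutte61}, and an $\ell$-arc-connected digraph has $\ell$ disjoint spanning arborescences with a common root~\cite{Edmonds73}. Far less is known when one of the subgraphs has to be strongly connected.

Throughout, $D=(V,A)$ is a finite digraph with $|V|\geq 2$. Parallel arcs are allowed and loops are not. We write $\delta^+(U)$ and $\delta^-(U)$ for the sets of arcs that leave and enter $U\subseteq V$. The digraph is \emph{$k$-arc-connected} if $|\delta^+(U)|\geq k$ whenever $\emptyset\neq U\subsetneq V$. In 2004, Bang-Jensen and Yeo made the following conjecture.

\begin{CN}[\cite{BY04}]\label{BY-CN}
There is an integer $k$ such that the arc set of every $k$-arc-connected digraph can be partitioned into two strongly connected spanning subdigraphs.
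\end{CN}

The conjecture holds with $k=3$ for semicomplete digraphs~\cite{BY04}, locally semicomplete digraphs~\cite{BH12} and split digraphs~\cite{BW23}; see~\cite{Dense26} for recent work. We study what happens when one of the two parts only has to be connected in the underlying undirected graph.

\begin{DE}
A set $J\subseteq A$ is \emph{non-separating} if $(V,A\setminus J)$ is strongly connected. A \emph{spanning tree} of $D$ is a set of arcs that forms a spanning tree when directions are ignored.
\end{DE}

\begin{PB}\label{problem}
Is there an integer $k$ such that every $k$-arc-connected digraph has a non-separating spanning tree?
\end{PB}

It is NP-complete to decide whether a given digraph has such a tree~\cite{BY12}. Bang-Jensen, Bessy and Yeo~\cite{BBY} proved that a $2$-arc-connected digraph has one if its independence number is at most $2$ and it has at least $14$ vertices. For Eulerian digraphs, where every cut has half of its arcs in each direction, some value of $k$ follows from the recently announced strong thin tree theorem~\cite{Thin26}. We know of no published answer to Problem~\ref{problem} for general digraphs. Packing arborescences does not answer it: one can delete an arborescence and keep every vertex reachable from the root, but this gives no control over the paths back to the root.

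\paragraph{Main result I.} The answer is yes, with $k=3$. Each further unit of arc connectivity yields one more tree.

\begin{theorem}\label{main-trees}
Let $\ell\geq 1$ be an integer, let $D=(V,A)$ be an $(\ell+2)$-arc-connected digraph, and let $N\subseteq A$ with $|N|\leq \ell+2$. Then $D$ has pairwise disjoint spanning trees $T_1,\ldots,T_\ell\subseteq A\setminus N$ whose union is non-separating.
\end{theorem}

The proof is in \S\ref{sec:apps-general}. Two comments are in order.

First, the theorem is sharp for every $\ell$. In the appendix we construct an $(\ell+1)$-arc-connected digraph with no non-separating union of $\ell$ disjoint spanning trees. Thus the number of trees that can be guaranteed in a $k$-arc-connected digraph, $k\geq 2$, is exactly $k-2$.

Secondly, the theorem says nothing about the directions of the arcs in the trees, and it does not prove Conjecture~\ref{BY-CN}. It does give the conclusion of that conjecture for $k=4$ if arcs may be reversed inside one of the two parts; see \S\ref{sec:apps-trees}.

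\paragraph{Main result II.} Let $M\in\{0,\pm1\}^{V\times A}$ be the incidence matrix of $D$, so that $(My)_v=y(\delta^+(v))-y(\delta^-(v))$. We call $My$ the \emph{boundary} of $y\in\R^A$, and we call $y$ a \emph{$b$-transshipment} if $My=b$. The entries of $y$ may have either sign.

Abdi, Cornu\'ejols and Zambelli~\cite{ACZ} find an integral point in two submodular flow systems at once by passing from $y$ to its boundary. In the space of boundaries their problem becomes the intersection of two base systems, and a transshipment carries the solution back to the arcs. In a weakly connected digraph the last step always succeeds, because every $b$ with $\1^\top b=0$ has a transshipment; this is also the basis of~\cite{ADN}.

We use the same language of boundaries and transshipments, with weak connectivity as the conclusion instead of the hypothesis. If $b(U)\neq 0$ whenever $\emptyset\neq U\subsetneq V$, then the support of any $b$-transshipment contains a spanning tree. So Problem~\ref{problem} asks us to hit a single point in the space of boundaries, using only vectors with non-separating support. We shall hit all of its points.

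Non-separating sets do not form a matroid, so we need a substitute for the rank function. A \emph{complex} over a finite ground set $S$ is a family $\Delta$ of subsets of $S$ that contains $\emptyset$ and is closed under taking subsets. For $S'\subseteq S$, let $\Delta[S']$ be the complex $\{R\in\Delta:R\subseteq S'\}$ over $S'$.

\begin{DE}\label{def:game}
Let $\Delta$ be a complex over $S$, and consider the following game. At the start all elements of $S$ are undecided. In each round, \emph{Selector} names an undecided element, and \emph{Opponent} either \emph{accepts} or \emph{rejects} it. Accepting is allowed only if the set of accepted elements remains in $\Delta$. The game stops as soon as the set of elements that have not been rejected belongs to $\Delta$, and the \emph{score} is the size of that set. We denote by $\omega(\Delta)$ the largest score that Selector can guarantee.
\end{DE}

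This is a variant of the game derived in~\cite{ABZ07} from a recursion of Meshulam~\cite{Meshulam03}. For a partition $\cP$ of $V$ into nonempty parts, let $\delta(\cP)$ be the set of arcs whose ends lie in different parts.

\begin{theorem}\label{main-general}
Let $D=(V,A)$ be a digraph, let $\ell\geq 1$ be an integer, and let $\Delta$ be a complex over $A$ that satisfies the \emph{partition condition}
\begin{equation}\label{eq:partition}
\omega\big(\Delta[\delta(\cP)]\big)\geq \ell\,(|\cP|-1)\qquad\text{for every partition $\cP$ of $V$}.
\end{equation}
Then:
\begin{enumerate}[a.]
\item For all $b^1,\ldots,b^\ell\in\R^V$ with $\1^\top b^i=0$, there are $b^i$-transshipments $y^i$, $i=1,\ldots,\ell$, whose supports are pairwise disjoint and have their union in $\Delta$.
\item Some member of $\Delta$ is a union of $\ell$ pairwise disjoint spanning trees.
\end{enumerate}
\end{theorem}

Theorem~\ref{main-general} belongs to the family of topological Hall theorems that began with Aharoni and Haxell~\cite{AH00}, and its proof uses their method of filling in cells one dimension at a time. The closest earlier result is the theorem of Aharoni and Berger on the intersection of a matroid and a complex~\cite{AB06}. Together with Lemma~\ref{labelled} below, their theorem implies the case $\ell=1$. Working with boundaries gives a short direct proof for all $\ell$. The other ingredient of Theorem~\ref{main-trees} is a counting argument, Lemma~\ref{count}, which verifies \eqref{eq:partition} for non-separating sets and determines the constant.

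\paragraph{Outline of the paper.} Theorem~\ref{main-general} is proved in \S\ref{sec:general}. It is applied three times in \S\ref{sec:apps-general}, the last application being Theorem~\ref{main-trees}. Two consequences of Theorem~\ref{main-trees} are given in \S\ref{sec:apps-trees}. We comment on algorithms in \S\ref{sec:complexity} and list open questions in \S\ref{sec:conclusion}. The appendix contains the examples showing sharpness.

\section{Transshipments with supports in a complex}\label{sec:general}

The proof of Theorem~\ref{main-general} has two ingredients. The first is a collection of standard facts from topology. Let $\|\Gamma\|$ be the geometric realization of a complex $\Gamma$. Define $\eta(\Gamma)$ to be the supremum of the integers $m\geq 0$ such that, for every $j\in\{0,\ldots,m-1\}$, every continuous map from the boundary of a $j$-dimensional ball to $\|\Gamma\|$ extends to the ball. For $j=0$ this means that $\|\Gamma\|\neq\emptyset$. Thus $\eta$ is the homotopical connectivity plus two.

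\begin{LE}[see \S\S9--10 of \cite{Bjorner95}]\label{topology}
If $\Gamma$ is a cone, then $\eta(\Gamma)=\infty$. If $\Gamma$ is the join of $t$ nonempty discrete sets, then $\eta(\Gamma)\geq t$. Any two complexes $\Gamma_1,\Gamma_2$ satisfy
\[
\eta(\Gamma_1\cup\Gamma_2)\geq\min\{\eta(\Gamma_1),\,\eta(\Gamma_2),\,\eta(\Gamma_1\cap\Gamma_2)+1\}.
\]
\end{LE}

The second ingredient relates $\omega$ to $\eta$. Let $\Delta$ be a complex over $S$, and let $L=(L_a:a\in S)$ be a family of nonempty finite sets of \emph{labels}. Let $\Delta^L$ be the complex whose members are the sets $\{(a,\lambda_a):a\in R\}$, where $R\in\Delta$ and $\lambda_a\in L_a$ for all $a\in R$.

\begin{LE}\label{labelled}
$\eta(\Delta^L)\geq\omega(\Delta)$.
\end{LE}
\begin{proof}
We use induction on $|S|$. If $S\in\Delta$, then $\omega(\Delta)=|S|$ and $\Delta^L$ is the join of $|S|$ nonempty discrete sets, so Lemma~\ref{topology} applies.

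Otherwise, let $a$ be the first element named in an optimal strategy of Selector. If $a$ is rejected, play continues on $\Delta_0:=\Delta[S\setminus\{a\}]$. Hence $\omega(\Delta_0)\geq\omega(\Delta)$. If $\{a\}\notin\Delta$, then $\Delta^L=\Delta_0^L$, and we are done by induction.

If $\{a\}\in\Delta$, then Opponent may accept $a$. Play then continues on the complex $\Delta_1:=\{R\subseteq S\setminus\{a\}:R\cup\{a\}\in\Delta\}$ over $S\setminus\{a\}$, so $\omega(\Delta_1)\geq\omega(\Delta)-1$. We obtain $\Delta^L$ from $\Delta_0^L$ by adding, for each $\lambda\in L_a$ in turn, the cone over $\Delta_1^L$ with apex $(a,\lambda)$. Each of these cones meets the complex built so far exactly in $\Delta_1^L$. By Lemma~\ref{topology} and induction,
\[
\eta(\Delta^L)\geq\min\{\eta(\Delta_0^L),\,\eta(\Delta_1^L)+1\}\geq\omega(\Delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-general}]
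\setcounter{claimnb}{0}
{\bf (a)} Let $W:=\{x\in\R^V:\1^\top x=0\}$, and let $\Sigma$ be the unit sphere of $W^\ell$. We regard $\pi=(\pi^1,\ldots,\pi^\ell)\in\Sigma$ as a list of $\ell$ vertex potentials.

Put two points of $\Sigma$ in the same \emph{cell} if they give the same sign, in $\{-,0,+\}$, to $\pi^i_u-\pi^i_v$ for all $i$ and all $u,v\in V$. Suppose that $\pi^i$ takes $p_i$ distinct values, and let
\[
q(\pi):=\sum_{i=1}^{\ell}(p_i-1).
\]
The closure of the cell of $\pi$ is the intersection of $\Sigma$ with a pointed polyhedral cone of dimension $q(\pi)$. It is therefore a ball of dimension $q(\pi)-1$, and its boundary is a union of cells of lower dimension.

Let $\Gamma:=\Delta^L$, where every arc has the label set $\{1,\ldots,\ell\}\times\{+1,-1\}$. We write the vertices of $\Gamma$ as triples $(a,i,s)$. Such a triple stands for sending flow number $i$ along $a$, forwards if $s=+1$ and backwards if $s=-1$. For $\pi\in\Sigma$, let $\Gamma(\pi)$ be the subcomplex of $\Gamma$ induced by the triples $(a,i,s)$, $a=(u,v)$, that satisfy
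\begin{equation}\label{eq:positive}
s\,(\pi^i_u-\pi^i_v)>0.
\end{equation}
This subcomplex depends only on the cell of $\pi$. If $\pi'$ lies in the closure of that cell, then $\Gamma(\pi')\subseteq\Gamma(\pi)$.

\begin{claim}
$\eta(\Gamma(\pi))\geq q(\pi)$ for every $\pi\in\Sigma$.
\end{claim}
\begin{cproof}
Let $\cP$ be the partition of $V$ in which $u$ and $v$ share a part if and only if $\pi^i_u=\pi^i_v$ for all $i$. Then $p_i\leq|\cP|$ for all $i$, so $q(\pi)\leq\ell(|\cP|-1)$. An arc has a label satisfying \eqref{eq:positive} if and only if it belongs to $\delta(\cP)$. Hence $\Gamma(\pi)=\Delta[\delta(\cP)]^{L'}$ for a family $L'$ of nonempty label sets. Now apply Lemma~\ref{labelled} and \eqref{eq:partition}.
\end{cproof}

\begin{claim}
There is a continuous map $g:\Sigma\to\|\Gamma\|$ with $g(\pi)\in\|\Gamma(\pi)\|$ for all $\pi\in\Sigma$.
\end{claim}
\begin{cproof}
We define $g$ on the cells in order of increasing dimension. When we reach the cell of $\pi$, the map is already defined on its boundary, where it takes values in $\|\Gamma(\pi)\|$. The closed cell is a ball of dimension $q(\pi)-1$, so by Claim~1 the map extends over it with values in $\|\Gamma(\pi)\|$.
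\end{cproof}

A point $z\in\|\Gamma\|$ is a convex combination of the triples in some member of $\Gamma$. Write $z_{(a,i,s)}$ for its coefficients, and define $y^1(z),\ldots,y^\ell(z)\in\R^A$ by
\[
y^i(z)_a:=z_{(a,i,+1)}-z_{(a,i,-1)}.
\]
A member of $\Gamma$ contains at most one triple for each arc. Hence these $\ell$ vectors have pairwise disjoint supports, and the union of the supports belongs to $\Delta$. Passing to boundaries, we get a continuous map
\[
\psi:\Sigma\to W^\ell,\qquad \psi(\pi):=\big(My^1(g(\pi)),\ldots,My^\ell(g(\pi))\big).
\]

\begin{claim}
For every nonzero $b\in W^\ell$ there are $\pi\in\Sigma$ and $t>0$ such that $\psi(\pi)=tb$.
\end{claim}
\begin{cproof}
Let $\pi\in\Sigma$ and $z:=g(\pi)$. By Claim~2, every triple with $z_{(a,i,s)}>0$ satisfies \eqref{eq:positive}. Therefore
\[
\langle\pi,\psi(\pi)\rangle=\sum_{a=(u,v)\in A}\ \sum_{i,s}z_{(a,i,s)}\,s\,(\pi^i_u-\pi^i_v)>0.
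\]
It follows that the segment from $\pi$ to $\psi(\pi)$ avoids the origin. So $\psi/\|\psi\|$ is a map from $\Sigma$ to itself that is homotopic to the identity. Such a map is surjective.
\end{cproof}

Let $b:=(b^1,\ldots,b^\ell)$. If $b=\0$, take every $y^i$ to be $\0$. Otherwise, take $\pi$ and $t$ from Claim~3, and let $y^i:=\frac1t\,y^i(g(\pi))$. These are the required transshipments.

\medskip
{\bf (b)} Fix $r\in V$, and apply (a) with every $b^i$ equal to the vector that has value $|V|-1$ at $r$ and $-1$ elsewhere. Whenever $\emptyset\neq U\subsetneq V$, we have
\[
y^i(\delta^+(U))-y^i(\delta^-(U))=b^i(U)\neq 0.
\]
So the support of $y^i$ meets every cut, and it contains a spanning tree $T_i$. The trees are pairwise disjoint. Their union is in $\Delta$, since $\Delta$ is closed under taking subsets.
\end{proof}

\section{Applications of Theorem~\ref{main-general}, and proof of Theorem~\ref{main-trees}}\label{sec:apps-general}

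The first two applications recover known results and show what the partition condition means in familiar cases.

\paragraph{First application.} If $\Delta$ consists of all subsets of $A$, then $\omega(\Delta[\delta(\cP)])=|\delta(\cP)|$. Theorem~\ref{main-general}~(b) then becomes the sufficiency part of the tree packing theorem of Tutte and Nash-Williams~\cite{NW61,Tutte61}.

\paragraph{Second application.} Let $\Delta$ be the family of independent sets of a matroid on $A$ with rank function $\rho$. As long as the ground set is dependent, Selector can name an element of a circuit. Deleting this element preserves the rank, and contracting it lowers the rank by at most one. By induction, $\omega(\Delta[S])\geq\rho(S)$ for all $S\subseteq A$. So if $\rho(\delta(\cP))\geq\ell(|\cP|-1)$ for every partition $\cP$, then some union of $\ell$ disjoint spanning trees is independent. The condition is clearly necessary, and the statement is a special case of Edmonds' matroid intersection theorem~\cite{Edmonds70}.

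\paragraph{Third application.} We now turn to non-separating sets. A strong component of a digraph is \emph{initial} if no arc enters it, and \emph{terminal} if no arc leaves it. In the next proof, Selector builds a strongly connected subdigraph out of rejected arcs by repeatedly leaving a terminal component, as in the optimum branching algorithm~\cite{Edmonds67}. The total number of rejected arcs may be large. The point is that few of them enter the initial components that were present at the start.

\begin{LE}\label{count}
Let $k\geq 2$ be an integer, let $D=(V,A)$ be a $k$-arc-connected digraph, and let $N\subseteq A$. Let $\Delta$ be the complex of non-separating subsets of $A\setminus N$, regarded as a complex over $A$. Then every partition $\cP$ of $V$ with $|\cP|\geq 2$ satisfies
\[
\omega\big(\Delta[\delta(\cP)]\big)\geq(k-2)\,|\cP|+2-|N|.
\]
\end{LE}
\begin{proof}
Let $S:=\delta(\cP)$ and $F:=A\setminus S$. Call the initial components of $(V,F)$ \emph{sources} and its terminal components \emph{sinks}. A component may be both. Let $\alpha$ and $\beta$ be the numbers of sources and sinks. No arc of $F$ joins two parts of $\cP$, so every part contains a source and a sink, and $\alpha,\beta\geq|\cP|$. Reversing all arcs of $D$ leaves the game unchanged and exchanges sources with sinks. We may therefore assume that $\alpha\geq\beta$.

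Call an arc of $S$ \emph{marked} if its head lies in a source. Every source is entered by at least $k$ arcs of $D$, all of which are in $S$. Hence there are at least $k\alpha$ marked arcs.

Selector plays in two phases. Let $J$ denote the current set of rejected arcs. The first phase lasts as long as $(V,F\cup J)$ is not strongly connected. During this phase $S\setminus J\notin\Delta$, so the game has not stopped. Selector picks a terminal component $X$ of $(V,F\cup J)$ and names an undecided arc leaving $X$. There is such an arc, because the accepted arcs form a non-separating set and no arc of $F\cup J$ leaves $X$. In the second phase, Selector names the undecided arcs of $N\cap S$. Opponent has to reject them, and then the game stops.

Let $e_1,\ldots,e_t$ be the arcs rejected in the first phase, in order, and let
\[
H_j:=(V,F\cup\{e_1,\ldots,e_j\})\qquad\text{for } j=0,\ldots,t.
\]
For $j=1,\ldots,t$, let $X_j$ be the terminal component of $H_{j-1}$ that $e_j$ leaves. Let $X_{t+1}:=V$, which is the terminal component of $H_t$. We call $X_1,\ldots,X_{t+1}$ the \emph{members}. Each member is a union of strong components of $(V,F)$, and no arc of $F$ leaves it.

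\begin{claim}
If $i<j$ and $X_i\cap X_j\neq\emptyset$, then $X_i\subsetneq X_j$ and both ends of $e_i$ lie in $X_j$. In particular, the members are distinct and form a laminar family.
\end{claim}
\begin{cproof}
The set $X_i$ is strongly connected in $H_{j-1}$, so it is contained in the strong component $X_j$. The arc $e_i$ belongs to $H_{j-1}$ and has its tail in $X_j$. Since $X_j$ is terminal, the head of $e_i$ is in $X_j$ too. This head is not in $X_i$.
\end{cproof}

\begin{claim}
The inclusionwise minimal members are exactly the sinks.
\end{claim}
\begin{cproof}
Let $X_j$ be minimal. By Claim~1, no $e_i$ with $i<j$ has its tail in $X_j$. So $X_j$ is strongly connected by arcs of $F$ alone, and it is a sink.

Conversely, let $Q$ be a sink. Then $Q\neq V$, and $H_t$ is strongly connected, so there is a first arc $e_j$ that leaves $Q$. The set $Q$ is a terminal component of $H_{j-1}$ containing the tail of $e_j$, so $Q=X_j$. It is minimal because it is a single strong component of $(V,F)$.
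\end{cproof}

For a member $X$, let $\alpha(X)$ and $\beta(X)$ be the numbers of sources and sinks contained in $X$. Let $m(X)$ be the number of marked arcs $e_i$ with $X_i\subsetneq X$, and set
\[
\phi(X):=\alpha(X)+\beta(X)-m(X).
\]
Call a member \emph{plain} if it is a sink but not a source. A plain member has $\phi=1$ and contains no source.

\begin{claim}
Every member $X$ that is not plain has $\phi(X)\geq 2$.
\end{claim}
\begin{cproof}
We use induction on $|X|$. If $X$ is minimal, then it is both a sink and a source, and $\phi(X)=2$.

Now let $X$ be non-minimal. Let $Y_1,\ldots,Y_c$ be its \emph{children}, that is, the maximal members properly contained in $X$. If $Y_h=X_i$, write $f_h:=e_i$. By Claim~1, the head of $f_h$ lies in $X\setminus Y_h$. Let $\epsilon_h:=1$ if $f_h$ is marked, and $\epsilon_h:=0$ otherwise. Let $d$ be the number of sources contained in $X$ but in no child. By Claim~2, every sink contained in $X$ is contained in a child. Hence
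\begin{equation}\label{eq:phi}
\phi(X)=d+\sum_{h=1}^{c}\big(\phi(Y_h)-\epsilon_h\big).
\end{equation}
By induction, every term of the sum is nonnegative, and the term of a child that is not plain is at least $1$. Suppose for a contradiction that $\phi(X)\leq 1$. There are three cases.

\emph{Case 1: some child, say $Y_1$, is not plain.} Then \eqref{eq:phi} forces $d=0$ and $\epsilon_1=1$, and all other children are plain. So every source in $X$ is contained in $Y_1$. But $f_1$ is marked, so its head lies in a source contained in $X\setminus Y_1$. This is a contradiction.

In the remaining cases all children are plain, so the children are exactly the sinks contained in $X$. No arc of $F$ leaves $X$ or joins two parts of $\cP$. Following arcs of $F$, we see that
\begin{equation}\label{eq:part}
\text{every part of $\cP$ that meets $X$ contains a child of $X$.}
\end{equation}

\emph{Case 2: all children are plain, and $d=0$.} Then $X$ contains no source, so no $f_h$ is marked, and $\phi(X)=c$. The ends of $f_1$ lie in $X$ and in different parts of $\cP$. By \eqref{eq:part} we get $c\geq 2$, a contradiction.

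\emph{Case 3: all children are plain, and $d=1$.} Let $Z$ be the unique source in $X$. By \eqref{eq:phi} every $f_h$ is marked, so every $f_h$ has its head in $Z$. By \eqref{eq:part}, the part of $\cP$ containing $Z$ also contains a child $Y_h$. Then both ends of $f_h$ lie in this part, contrary to $f_h\in S$.
\end{cproof}

Since $\beta\geq 2$, the member $V$ is not plain. Claim~3 gives $m(V)\leq\alpha+\beta-2$. In other words, at most $\alpha+\beta-2$ marked arcs are rejected in the first phase. At most $|N|$ arcs are rejected in the second. The score is therefore at least
\[
k\alpha-(\alpha+\beta-2)-|N|\ \geq\ (k-2)\alpha+2-|N|\ \geq\ (k-2)\,|\cP|+2-|N|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-trees}]
Let $\Delta$ be the complex of non-separating subsets of $A\setminus N$. The partition condition \eqref{eq:partition} is trivial for $|\cP|=1$. For $|\cP|\geq 2$, Lemma~\ref{count} with $k=\ell+2$ gives
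\[
\omega\big(\Delta[\delta(\cP)]\big)\geq\ell\,|\cP|+2-|N|\geq\ell\,(|\cP|-1).
\]
The result now follows from Theorem~\ref{main-general}~(b).
\end{proof}

\section{Applications of Theorem~\ref{main-trees}}\label{sec:apps-trees}

\subsection{Strong decompositions after a flip}

Following~\cite{ACZ}, a \emph{$k$-arc-connected flip} of a digraph is a set of arcs whose reversal makes the digraph $k$-arc-connected. By the weak orientation theorem of Nash-Williams~\cite{NW60}, such a set exists whenever the underlying undirected graph is $2k$-edge-connected.

\begin{theorem}
Let $k\geq 1$ be an integer, and let $D=(V,A)$ be a $(2k+2)$-arc-connected digraph. Then $A$ has a partition $A_1\cup A_2$ such that $(V,A_1)$ is strongly connected and $(V,A_2)$ has a $k$-arc-connected flip.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{main-trees} with $\ell=2k$, and let $A_2$ be the union of the trees. The underlying undirected graph of $(V,A_2)$ is $2k$-edge-connected.
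\end{proof}

For $k=1$, this splits every $4$-arc-connected digraph into two strongly connected spanning subdigraphs, provided that arcs of the second may be reversed. All arcs of the first keep their direction.

\subsection{Strongly connected subdigraphs with prescribed parities}

By the \emph{degree} of a vertex we mean the sum of its in-degree and its out-degree.

\begin{theorem}
Let $D=(V,A)$ be a $3$-arc-connected digraph, and let $U\subseteq V$ have even size. Then $D$ has a strongly connected spanning subdigraph whose set of vertices of odd degree is $U$.
\end{theorem}
\begin{proof}
Let $T$ be a non-separating spanning tree, and let $O$ be the set of vertices of odd degree in $(V,A\setminus T)$. The set $O\triangle U$ has even size, so it is the set of vertices of odd degree in $(V,J)$ for some $J\subseteq T$. The arc set $(A\setminus T)\cup J$ has the required properties.
\end{proof}

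\section{Discussion on computational complexity}\label{sec:complexity}

The hypothesis of Theorem~\ref{main-trees} can be tested by maximum flow computations. A proposed list of trees is also easy to check, and Selector's strategy in Lemma~\ref{count} takes polynomial time per move. However, the proof of Theorem~\ref{main-general} uses a sphere with exponentially many cells and ends with a degree argument. It does not give a polynomial time algorithm for finding the trees, and we do not know one.

\section{Open questions and concluding remarks}\label{sec:conclusion}

The first question is the one left open in \S\ref{sec:complexity}. Can a non-separating spanning tree of a $3$-arc-connected digraph be found in polynomial time?

The second concerns directions. The proof of Theorem~\ref{main-general} needs both signs $s=\pm1$ in \eqref{eq:positive}, and this is why the trees may use arcs in either direction. Does every $3$-arc-connected digraph have a non-separating spanning arborescence? Such arborescences are studied in~\cite{BBY} for digraphs of independence number~$2$.

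Finally, one may ask for more connectivity in what remains. What is the least arc connectivity that guarantees $\ell$ disjoint spanning trees whose deletion leaves a $k$-arc-connected digraph? For $k=1$ we have shown that the answer is $\ell+2$. Does $\ell+2k$ suffice in general?

\appendix

\section{Sharpness of Theorem~\ref{main-trees}}\label{sec:sharp}

For $\ell=1$, it is already known that $2$-arc-connectivity is not enough~\cite{BBY}. The following construction covers every $\ell$. It starts from the product of a directed $2$-cycle and a directed $3$-cycle, which is not Hamiltonian~\cite{TE78}.

\begin{PR}
For every integer $\ell\geq 1$, there is an $(\ell+1)$-arc-connected digraph in which no union of $\ell$ pairwise disjoint spanning trees is non-separating.
\end{PR}
\begin{proof}
Let $k:=\ell+1$. Let $H$ be the digraph on $\mathbb{Z}_6$ that has, for every $x$, exactly $\lceil k/2\rceil$ arcs from $x$ to $x+2$ and $\lfloor k/2\rfloor$ arcs from $x$ to $x+3$. Up to multiplicity, the arcs of the first kind form two triangles, and those of the second kind form three $2$-cycles.

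\begin{claim}
$H$ is $k$-arc-connected, and every strongly connected spanning subdigraph of $H$ has at least $7$ arcs.
\end{claim}
\begin{cproof}
Let $\emptyset\neq U\subsetneq\mathbb{Z}_6$. If $U$ splits both a triangle and a $2$-cycle, then at least $\lceil k/2\rceil+\lfloor k/2\rfloor=k$ arcs leave it. If it splits no triangle, then it splits all three $2$-cycles, and $3\lfloor k/2\rfloor\geq k$ arcs leave it. If it splits no $2$-cycle, then it splits both triangles, and $2\lceil k/2\rceil\geq k$ arcs leave it.

A strongly connected spanning subdigraph with at most $6$ arcs would be a Hamilton cycle. If such a cycle goes from $x$ to $x+2$, then it cannot go from $x-1$ to $x+2$, so it goes from $x-1$ to $x+1$. Hence all of its arcs are of the same kind, which is impossible.
\end{cproof}

Take $k$ copies of $H$ and $k$ new vertices $v_1,\ldots,v_k$, with indices read modulo $k$. In copy $j$, delete the vertex $0$, let the arcs that left $0$ leave $v_j$, and let the arcs that entered $0$ enter $v_{j+1}$. The resulting digraph $D$ has $6k$ vertices and $6k^2$ arcs.

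\begin{claim}
$D$ is $k$-arc-connected.
\end{claim}
\begin{cproof}
An Euler tour of $H$ passes through $0$ exactly $k$ times, so copy $j$ contains $k$ arc-disjoint directed paths from $v_j$ to $v_{j+1}$. Hence a set that contains some but not all of $v_1,\ldots,v_k$ is left by at least $k$ arcs. For any other nonempty proper set $U$, some copy has a vertex on the side opposite to $v_1,\ldots,v_k$. The arcs of that copy leaving $U$ form a cut of $H$, so there are at least $k$ of them.
\end{cproof}

Consider a strongly connected spanning subdigraph of $D$. Identifying all vertices other than the five inner vertices of one copy turns it into a strongly connected spanning subdigraph of $H$. By Claim~1, it has at least $7$ arcs in each copy. A non-separating set of $D$ therefore has at most $6k^2-7k=6\ell k-k$ arcs. On the other hand, $\ell$ disjoint spanning trees have $\ell(6k-1)=6\ell k-\ell$ arcs, which is more.
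\end{proof}

\end{document}
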